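\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{specthm}{Theorem}
\renewcommand{\thespecthm}{\Alph{specthm}}
\newtheorem*{specA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\qform}[1]{\langle #1 \rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

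\begin{document}
\title{Thin 3-manifold groups from twisted forms of $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every lattice, uniform or not, in an absolutely simple real Lie group of type $B$, $C$, $D$, or $E$ with absolute rank at least 7 and real rank at least 2 contains Zariski-dense Anosov subgroups that are fundamental groups of closed hyperbolic 3-manifolds. The same holds for several other groups, including $\Sp(n,1)$ for $n \ge 3$. For the classical types we also prove the analogous result for closed hyperbolic manifolds of every higher dimension.
\end{abstract}

\maketitle

Let $\Gamma$ be a lattice in a simple Lie group $G$. A subgroup of $\Gamma$ is \emph{thin} if it is Zariski-dense in $G$ and has infinite index in $\Gamma$. Thin free groups are easy to find, and much work has gone into finding surface groups in lattices, see for example \cite{KLM} and \cite{Au}. One dimension higher, the problem reads: \emph{Does $\Gamma$ contain a thin subgroup isomorphic to the fundamental group of a closed hyperbolic 3-manifold?}

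A 3-manifold cannot be assembled from pairs of pants, and far less is known here. Reid asked whether $\SL_3(\Z)$ contains any finite-volume hyperbolic 3-manifold group \cite[1.4]{Durham}. Ballas and Long \cite{BL} and Ballas \cite{Ba} virtually embed many hyperbolic lattices as thin subgroups of suitably chosen lattices in $\SL_n(\R)$. Reflection groups give thin closed 3-manifold groups in some uniform lattices of orthogonal groups \cite{Do} and in $\SL_n(\Z)$ for large $n$ \cite{ADLM}, and Lee recently found them in $\SL_4(\Z)$ \cite{Lee}. In each of these works, the lattice is either $\SL_n(\Z)$ or is chosen to fit the manifold. We answer the question for an \emph{arbitrary} arithmetic lattice, when $G$ is in a list that includes all but one family of the absolutely simple groups of large rank outside type $A$.

\smallskip

Throughout, $G$ is connected, adjoint, noncompact, and absolutely simple, and we name Lie groups up to local isomorphism. An arithmetic lattice $\Gamma$ in $G$ is commensurable with the group of integral points of an adjoint group $\bG$ over a totally real field $F$. Here $G = \bG(F_v)^\circ$ for one real place $v$, and $\bG$ is compact at the other real places. By theorems of Margulis, Corlette, and Gromov--Schoen, every lattice in $G$ is arithmetic unless $G$ is $\SO(n,1)$ or $\SU(n,1)$.

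A quaternion $F$-algebra $Q$ is \emph{admissible} if it is split at $v$ and ramified at the other real places. We write $\SL(Q)$ for its norm 1 group and $Q'$ for the restriction of the norm form to the pure quaternions. Suppose that $d \in F^\times$ is negative at $v$ and positive at the other real places, and that $Q \otimes F(\sqrt d)$ is a division algebra. Then the torsion-free arithmetic subgroups of $\SL(Q \otimes F(\sqrt d))$ are fundamental groups of closed hyperbolic 3-manifolds \cite[Ch.~8]{MR}.

We write $\sigma_1 \ge \sigma_2 \ge \cdots$ for the singular values of a matrix. A finitely generated subgroup of $G$ is \emph{Anosov} if, for some $\kappa$, the ratio $\sigma_\kappa/\sigma_{\kappa+1}$ of $\Ad(\gamma)$ grows at least exponentially with the word length of $\gamma$. See \cite{KLP} or \cite{BPS} for the equivalence with Labourie's definition.

\begin{specthm} \label{MAIN}
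Suppose that $G$ is
\begin{itemize}
\item of type $B_n$ with $n \ge 3$,
\item of type $C_n$ with $n \ge 4$, and not $\Sp(2,2)$,
\item of type $D_n$ with $n \ge 6$, and not $\SO(2n-1,1)$, or
\item of type $E_7$ or $E_8$.
\end{itemize}
For every arithmetic lattice $\Gamma$ in $G$ there is a $d \in F^\times$, negative at $v$ and positive at the other real places, with the following property. For every admissible $Q$ that is not split by $F(\sqrt d)$, the lattice $\Gamma$ contains a thin Anosov subgroup isomorphic to an arithmetic subgroup of $\SL(Q \otimes F(\sqrt d))$.

In particular, $\Gamma$ contains thin closed hyperbolic 3-manifold groups from infinitely many commensurability classes.
\end{specthm}

In types $B$ and $C$, every $d$ with the stated signs works. For example, take $F = \Q$, $d = -2$, and $Q = (-1,3)$. The theorem says that the integral orthogonal group of the anisotropic form $\qform{1,-2,6,6}$ has a subgroup of finite index that is thin in $\Sp_8(\Z)$.

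\smallskip

The proof has two parts. The first puts a twisted form of $\SL_2$ inside $\bG$, and it quotes the adjoint case of a theorem of Garibaldi \cite{Ga}, who finds the invariant form on a representation of $\SL(Q)$ by pushing the class of $Q$ along $H^1(F,\PGL_2) \to H^1(F,\mathrm{O}(f))$. The class then maps to a unitary group. In the orthogonal group it survives and makes a 4-dimensional form anisotropic, so that the 3-manifold is closed. In the next group it is forgotten except at the real places, so that the ambient group is still $\bG$. (Audibert \cite{Au} uses Galois cohomology in a similar way to locate Fuchsian groups in split groups.)

The second part makes the subgroup Zariski-dense. Call a quadratic or hermitian form \emph{Lorentzian} if it has exactly one negative sign at the distinguished real place and is positive definite at the other real places. Let $E$ be a totally real finite extension of $F$, with a distinguished place over $v$. Let $q = \qform{e} \oplus q'$ be an anisotropic form over $E$ of dimension $k + 1 \ge 4$, with both $q$ and $q'$ Lorentzian. Put
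\[
H := R_{E/F} \SO(q) \quad \text{and} \quad H' := R_{E/F} \SO(q').
\]

\begin{specthm} \label{BEND}
Let $\bG$ be an absolutely simple $F$-group and $\phi \colon H \to \bG$ a nontrivial homomorphism over $F$. Suppose that the Lie algebra $\fg$ of $\bG$ is generated by the image of $\fh = \operatorname{Lie}(H)$ and the centralizer of $\phi(H')$. Then every arithmetic subgroup $\Gamma$ of $\bG(F)$ contains a subgroup that is Zariski-dense in $\bG$, Anosov in $\bG(F_v)$, and isomorphic to an arithmetic subgroup of $H(F)$.
\end{specthm}

The subgroup is obtained by bending, in the sense of Thurston and Johnson--Millson \cite{JM}. Zariski-dense \emph{real} deformations of this kind are studied in \cite{KK}; the difficulty is to stay inside $\Gamma$. The usual remedy, as in \cite{BL} and \cite{Au}, is to bend by an integral element of the centralizer, but there may be too few of these. We bend by rational elements close to 1 and recover integrality in a finite cover. Cutting and regluing covers with the help of the commensurator is an old idea, see for example \cite{Ag1}.

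Theorem \ref{MAIN} does not settle the question for every simple group. It says nothing about complex groups, $\SO(2n-1,1)$, type $A$, or the groups of small rank missing from the list; in particular, we do not answer Reid's question. Some lattices in the omitted groups are treated in Remark \ref{others}.

\smallskip

Sections \ref{matrices}--\ref{bend.pf} prove Theorem \ref{BEND}. Section \ref{comp} does the twisting, and \S\ref{main.pf} deduces Theorem \ref{MAIN}. The version of Theorem \ref{MAIN} for manifolds of higher dimension is stated and proved in \S\ref{higher}.

\section{Products of matrices} \label{matrices}

No arithmetic is involved in this section, and $W$ is a Euclidean space of dimension at least 2. The first lemma is a weak form of the avalanche principle of Goldstein and Schlag \cite{GS}.

\begin{lem} \label{aval}
Let $0 < \delta \le 1$. Suppose that $B_1, \ldots, B_r \in \GL(W)$ satisfy
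\[
\sigma_2(B_i) \le \tfrac{\delta^2}{100}\, \sigma_1(B_i) \quad \text{and} \quad \sigma_1(B_i B_{i+1}) \ge \delta\, \sigma_1(B_i)\, \sigma_1(B_{i+1})
\]
for all $i$. Then the product $B = B_1 \cdots B_r$ has $\sigma_1(B)/\sigma_2(B) \ge 2^r$.
\end{lem}

\begin{proof}
Put $\eta := \delta^2/100$ and scale so that $\sigma_1(B_i) = 1$. There are unit vectors $y_i, z_i$ such that
\[
B_i w = (w, z_i)\, y_i + D_i w \quad \text{with } \|D_i\| \le \eta.
\]
The second hypothesis gives $|(y_{i+1}, z_i)| \ge \delta - 3\eta$.

Suppose that $w \ne 0$ and that $\tau := |(w, z_i)|$ is at least $\delta \|w\|/2$. Then $\|D_i w\| \le \delta\tau/50$, so $w' := B_i w$ has length between $49\tau/50$ and $51\tau/50$. In particular, $\|w'\| \ge \delta\|w\|/4$. If $i > 1$, we also have
\[
|(w', z_{i-1})| \ge (\delta - 3\eta - \delta/50)\,\tau \ge \delta \|w'\|/2,
\]
so the argument can be repeated with $w'$ and $i - 1$. Starting from $w = z_r$, we find $\sigma_1(B) \ge (\delta/4)^r$.

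The product $\sigma_1\sigma_2$ is the operator norm on $\wedge^2 W$, so $\sigma_1(B)\sigma_2(B) \le \eta^r$. Therefore $\sigma_1(B)/\sigma_2(B) \ge (\delta^2/16\eta)^r \ge 2^r$.
\end{proof}

Let $\pi$ be a group acting properly and cocompactly by isometries on hyperbolic space $\Hy^k$. Fix a finite symmetric generating set $S$ and a point $o \in \Hy^k$, and put $\|g\| := \operatorname{dist}(o, go)$.

\begin{lem} \label{stable}
Let $\rho_0 \colon \pi \to \GL(W)$ be a homomorphism and $a > 0$ a constant such that
\begin{equation} \label{gap}
\sigma_1(\rho_0(g)) = \exp(a\|g\|) \quad \text{and} \quad \sigma_2(\rho_0(g)) \le \exp((a-1)\|g\|)
\end{equation}
for all $g \in \pi$. Then there are $\varepsilon, C, c > 0$ with the following property. If $s_1 \cdots s_n$ is a geodesic word in $S$ and $A_1, \ldots, A_n \in \GL(W)$ satisfy $\|A_i - \rho_0(s_i)\| < \varepsilon$, then the ratio $\sigma_1/\sigma_2$ of $A_1 \cdots A_n$ is at least $C \exp(cn)$.
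\end{lem}

\begin{proof}
Geodesic words give uniform quasigeodesics in $\Hy^k$. By the Morse Lemma, there is a constant $b \ge 0$ such that $\|gg'\| \ge \|g\| + \|g'\| - b$ whenever the word length of $gg'$ is the sum of those of $g$ and $g'$. Put $\delta := \exp(-ab)/2$. Choose $N$ so large that $\exp\|g\| > 100/\delta^2$ for every $g$ of word length $N$.

By \eqref{gap}, the images under $\rho_0$ of the two halves of a geodesic word of length $2N$ satisfy the inequalities of Lemma \ref{aval} strictly. There are finitely many such words, so the inequalities persist when each letter is moved by less than some $\varepsilon > 0$.

Now group $A_1, \ldots, A_n$ into blocks of length $N$ and a remainder of length less than $N$. (If there are fewer than two blocks, adjust $C$.) Lemma \ref{aval} applies to the blocks. For small $\varepsilon$ the remainder lies in a compact subset of $\GL(W)$, so it changes the singular values by a bounded factor.
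\end{proof}

\section{Description of the bent representation} \label{bent}

We keep the notation of Theorem \ref{BEND}. The group $H(F_v)^\circ$ is the product of $\SO(k,1)^\circ$ and a compact group. As $q$ is anisotropic, the arithmetic subgroups of $H(F)$ act cocompactly on $\Hy^k$. Let $u$ be a vector spanning the summand $\qform{e}$ of $q$, and let $\Pi \subset \Hy^k$ be the hyperplane orthogonal to $u$.

By Millson \cite{Mi} (see \cite[Th.~2]{Be} for the general case), there is a torsion-free arithmetic subgroup $\pi$ of $H(F)$, contained in $H(F_v)^\circ$, such that:
\begin{enumerate}
\item any two $\pi$-translates of $\Pi$ are equal or disjoint;
\item the stabilizer of $\Pi$ in $\pi$ is $\pi \cap H'$;
\item the image of $\Pi$ in the closed manifold $\pi \backslash \Hy^k$ does not separate.
\end{enumerate}
These properties pass to subgroups of finite index. For (3), recall that a connected two-sided hypersurface in a closed oriented manifold separates if and only if its homology class is zero. The class of the new hypersurface pushes forward to a positive multiple of the old class, and $H_{k-1}(\pi\backslash\Hy^k, \Z)$ is torsion-free.

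Let $L$ be the identity component of the centralizer of $\phi(H')$ in $\bG$. Fix elements $x_0 = 1, x_1, \ldots, x_{t-1}$ of $L(F)$, and extend them to a sequence $(x_j)_{j \in \Z}$ of period $t$. Each $x_j^{-1} \Gamma x_j$ is an arithmetic subgroup of $\bG(F)$, so
\begin{equation} \label{pi1}
\pi_1 := \{ g \in \pi \mid x_j \phi(g) x_j^{-1} \in \Gamma \text{ for all $j$} \}
\end{equation}
has finite index in $\pi$.

Call the hyperplanes $g\Pi$ with $g \in \pi_1$ \emph{walls}, and call the components of their complement \emph{regions}. The regions are the vertices of a tree whose edges are the walls. By (2), the vector $gu$ gives the wall $g\Pi$ a well-defined positive side. By (3), every region lies on the positive side of one of its walls and on the negative side of another.

Fix a region $R_0$. Define a function $\lambda$ from regions to $\Z$ by requiring that $\lambda(R_0) = 0$ and that $\lambda$ increase by 1 whenever a wall is crossed toward its positive side. Then $\lambda(gR) = \lambda(R) + \nu(g)$ for a homomorphism $\nu \colon \pi_1 \to \Z$. Put $\pi_2 := \nu^{-1}(t\Z)$, a subgroup of finite index in $\pi$.

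For regions $R, R'$ adjacent along $g\Pi$, with $g \in \pi_1$, put
\begin{equation} \label{b.def}
b(R, R') := \phi(g)\, x_{\lambda(R)}^{-1}\, x_{\lambda(R')}\, \phi(g)^{-1}.
\end{equation}
The wall determines $g$ up to right multiplication by an element of $H'$, so this is well defined. We have $b(R',R) = b(R,R')^{-1}$. Multiplying along paths in the tree therefore defines $b$ on all pairs of regions, with $b(R,R')\,b(R',R'') = b(R,R'')$. For $\gamma \in \pi_2$, periodicity gives $b(\gamma R, \gamma R') = \phi(\gamma)\, b(R,R')\, \phi(\gamma)^{-1}$. It follows that
\[
\rho(\gamma) := b(R_0, \gamma R_0)\, \phi(\gamma)
\]
defines a homomorphism $\rho \colon \pi_2 \to \bG(F)$.

Consider a path from $R_0$ to a region $R$. Say that it crosses the walls $g_1\Pi, \ldots, g_r\Pi$, and that $\lambda$ takes the values $n_0 = 0, n_1, \ldots, n_r$ along it. Put $g_0 := 1$. Regrouping the factors \eqref{b.def}, we find
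\begin{equation} \label{regroup}
b(R_0, R) = \left[ \prod_{i=0}^{r-1} x_{n_i}\, \phi(g_i^{-1} g_{i+1})\, x_{n_i}^{-1} \right] x_{n_r}\, \phi(g_r)^{-1}.
\end{equation}

\begin{lem} \label{integral}
The image of $\rho$ is contained in $\Gamma$.
\end{lem}

\begin{proof}
Take $R = \gamma R_0$ in \eqref{regroup}, with $\gamma \in \pi_2$. Then $t$ divides $n_r$, so $x_{n_r} = 1$ and $\rho(\gamma)$ is the expression in brackets times $\phi(g_r^{-1}\gamma)$. Every factor belongs to $\Gamma$ by \eqref{pi1}.
\end{proof}

\begin{lem} \label{closure}
The Zariski closure $Z$ of the image of $\rho$ contains $x_j \phi(H) x_j^{-1}$ for every $j$.
\end{lem}

\begin{proof}
Let $R$ be a region. Its stabilizer in $\pi_1$ lies in the kernel of $\nu$, hence in $\pi_2$. We claim that this stabilizer is Zariski-dense in $H$.

It contains the stabilizers of two distinct walls $g\Pi$ and $g'\Pi$. By Borel's density theorem, its closure contains $gH'g^{-1}$ and $g'H'g'^{-1}$. Over $\C$, the group $H$ is a product of copies of $\SO_{k+1}$. In each factor, these two subgroups give the stabilizers of two non-proportional anisotropic vectors. As $\mathfrak{so}_k$ is a maximal subalgebra of $\mathfrak{so}_{k+1}$ for $k \ge 3$, they generate the factor. This proves the claim.

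For $\gamma$ stabilizing $R$, the identities for $b$ give
\[
\rho(\gamma) = b(R_0,R)\, \phi(\gamma)\, b(R_0,R)^{-1}.
\]
Hence $Z$ contains the conjugate of $\phi(H)$ by $b(R_0,R)$. Taking $R = R_0$ proves the lemma for $j = 0$.

For $j > 0$, start at $R_0$ and cross $j$ walls in the positive direction, arriving at a region $R$. In \eqref{regroup} we then have $n_i = i$ for all $i$. By induction on $j$, the expression in brackets belongs to $Z$. So $Z$ contains the conjugate of $\phi(H)$ by $x_j\phi(g_j)^{-1}$, which is $x_j\phi(H)x_j^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{BEND}} \label{bend.pf}

It remains to choose the $x_j$. The point is that their required distance from 1 depends only on $\pi$, and not on the subgroup $\pi_1$ that they determine.

Fix a point $o \in \Hy^k$ that lies on no $\pi$-translate of $\Pi$, and let $R_0$ be the region containing $o$. Let $(a_r)$ be the one-parameter subgroup of $\SO(k,1)$ that translates by $r$ along some geodesic through $o$. The group $H$ is $F$-simple, so $\phi$ has finite kernel. Thus $\phi(a_r)$ acts on $\fg \otimes F_v$ with eigenvalues $\exp(ir)$ for integers $i$, not all zero. Let $\kappa$ be the multiplicity of the largest $i$, and put $W := \wedge^\kappa (\fg \otimes F_v)$. On $W$, the largest exponent $a$ is positive and has multiplicity 1.

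Choose an inner product on $\fg \otimes F_v$ for which the stabilizer of $o$ in $H(F_v)^\circ$ acts orthogonally and the $\phi(a_r)$ are symmetric. By the Cartan decomposition, the action $\rho_0$ of $\pi$ on $W$ satisfies \eqref{gap}. Fix a finite symmetric generating set $S$ of $\pi$, and let $\varepsilon$ be given by Lemma \ref{stable}.

Choose a finite set $T \subset \pi$ such that every $\pi$-translate of $\Pi$ that separates $o$ from $so$, for some $s \in S$, equals $f\Pi$ for an $f \in T$. There is a neighborhood $O$ of 1 in $L(F_v)$ such that:
\begin{equation} \label{O.def}
\parbox{4in}{\emph{If $s \in S$ and $y$ is a product of at most $|T|$ elements of the form $\phi(f)\, x^{-1}x'\, \phi(f)^{-1}$, with $f \in T$ and $x, x' \in O$, then $y\phi(s)$ acts on $W$ within $\varepsilon$ of $\rho_0(s)$.}}
\end{equation}

By real approximation \cite[Th.~7.7]{PR}, the set $L(F) \cap O$ is Zariski-dense in $L$. So there are $x_0 = 1, x_1, \ldots, x_{t-1}$ in this set such that the subspaces $\Ad(x_j)\phi(\fh)$ have the same span as all the $\Ad(x)\phi(\fh)$ with $x \in L$. The subalgebra that they generate is normalized by $L$ and contains $\phi(\fh)$. By the hypothesis of the theorem it is an ideal of $\fg$, hence is all of $\fg$. We construct $\rho$ from these $x_j$. By Lemmas \ref{integral} and \ref{closure}, its image is contained in $\Gamma$ and is Zariski-dense in $\bG$.

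Finally, write $\gamma \in \pi_2$ as a geodesic word $s_1 \cdots s_n$ in $S$. Put $\gamma_i := s_1 \cdots s_i$, and let $R_i$ be the region containing $\gamma_i o$. Then
\[
\rho(\gamma) = \prod_{i=1}^n y_i\, \phi(s_i), \quad \text{where} \quad y_i := \phi(\gamma_{i-1})^{-1}\, b(R_{i-1}, R_i)\, \phi(\gamma_{i-1}).
\]
A wall $g\Pi$ between $R_{i-1}$ and $R_i$ equals $\gamma_{i-1} f\Pi$ for some $f \in T$, and then $g$ belongs to $\gamma_{i-1} f H'$ by (2). Hence $y_i$ is a product of the kind described in \eqref{O.def}.

By Lemma \ref{stable}, the ratio $\sigma_1/\sigma_2$ of $\rho(\gamma)$ on $W$ is at least $C\exp(cn)$. This is the ratio $\sigma_\kappa/\sigma_{\kappa+1}$ of $\Ad\rho(\gamma)$. In particular, the kernel of $\rho$ is finite, and so it is trivial because $\pi_2$ is torsion-free. Since $\pi_2$ has finite index in $\pi$, its word length is comparable with $n$, and the image of $\rho$ is Anosov. This proves Th.~\ref{BEND}.$\hfill\qed$

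\section{Computations} \label{comp}

We now look for homomorphisms $\phi$. Fix $d \in F^\times$ that is negative at $v$ and positive at the other real places.

The group $\PGL_2$ acts on the sum of its trivial and adjoint representations, and it preserves the form $f := \qform{1} \oplus \qform{d} M_2(F)'$. For a totally imaginary quadratic extension $K$ of $F$, we write $f_K$ for the hermitian form over $K$ with the same diagonal entries. We obtain maps
\begin{equation} \label{two.maps}
H^1(F, \PGL_2) \to H^1(F, \SO(f)) \to H^1(F, \SU(f_K)).
\end{equation}
By the case $n = 2$ of \cite[Th.~A]{Ga}, rescaled, the first map sends a quaternion algebra $Q$ to
\[
q_Q := \qform{1} \oplus \qform{d} Q'.
\]
The next lemma says that $q_Q$ remembers $Q \otimes F(\sqrt d)$, whereas the composition \eqref{two.maps} is constant on admissible algebras.

\begin{lem} \label{twist}
Let $Q$ be admissible.
\begin{enumerate}
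\item The forms $q_Q$ and $\qform{d}Q'$ are Lorentzian, and $\Spin(q_Q)$ is the Weil restriction of $\SL(Q \otimes F(\sqrt d))$.
\item If $F(\sqrt d)$ does not split $Q$, then $q_Q$ is anisotropic.
\item The form $(q_Q)_K$ is isomorphic to every 4-dimensional Lorentzian hermitian form over $K$ of determinant $d$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $Q'$ has determinant 1, is isomorphic to $\qform{1,-1,-1}$ at $v$, and is positive definite at the other real places. This gives the signatures and shows that $q_Q$ has determinant $d$. The even Clifford algebra of $q_Q$ is $Q \otimes F(\sqrt d)$, which proves (1). Over $F(\sqrt d)$, the form $q_Q$ becomes the norm form of $Q$, which proves (2).

By Landherr's theorem \cite[Ch.~10]{Sch}, hermitian forms over $K$ are classified by their dimension, determinant, and signatures. This proves (3).
\end{proof}

Let $\psi$ be a quadratic form of dimension $\ell$ over $F$. We say that a homomorphism $\SO(\psi) \to \bG$ is \emph{standard} if, over $\C$, it is of one of the following two kinds:
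\begin{itemize}
\item the natural inclusion $\SO_\ell \subset \SO_m = \bG$;
\item a composition $\SO_\ell \subset \SL_m \to \bG$, where the inclusion is the natural one and $\SL_m$ corresponds to a chain of $m-1$ simple roots of equal length, such that no other simple root is joined to an interior vertex of the chain.
\end{itemize}
For $q$ and $H$ as in Theorem \ref{BEND}, the group $H$ is a subgroup of $\SO(\Tr_{E/F} q)$.

\begin{lem} \label{generate}
The restriction to $H$ of a standard homomorphism $\SO(\Tr_{E/F} q) \to \bG$ satisfies the hypothesis of Theorem \ref{BEND}.
\end{lem}

\begin{proof}
We work over $\C$. Let $\fm$ be the subalgebra generated by $\fh$ and the centralizer of $H'$. It contains every irreducible $H$-submodule of $\fg$ that has a nonzero $H'$-fixed vector.

We have $H = \prod \SO(V_i)$, and $H'$ is the stabilizer of one vector $u_i$ in each $V_i$. The natural module $U = \C^m$ is the sum of the $V_i$ and a trivial module. In both $\mathfrak{so}(U)$ and $\mathfrak{sl}(U)$, each $\wedge^2 V_i$ occurs exactly once, and these summands make up $\fh$. Every other irreducible summand is trivial, or some $V_i$, or $V_i \otimes V_j$ with $i \ne j$, or the traceless part of $\Sym^2 V_i$. Each of these has an $H'$-fixed vector, built from the $u_i$. This proves the lemma for the first kind of homomorphism, and for the second kind it shows that $\fm$ contains $\mathfrak{sl}(U)$.

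Let $\beta$ be a simple root outside the chain. A root vector for $-\beta$ is a highest weight vector for $\mathfrak{sl}(U)$, and a root vector for $\beta$ is a lowest weight vector. By the condition on the chain, each generates a copy of $\Sym^j U$ or of its dual, for some $j \ge 0$. These modules are irreducible and have $H'$-fixed vectors, so they lie in $\fm$. Thus $\fm$ contains the root vectors for all simple roots and their negatives, and $\fm = \fg$.
\end{proof}

In the following proposition, $\bG$ is the $F$-group attached to an arithmetic lattice in $G$. The use of a parabolic subgroup opposite to its conjugate in part (3) goes back to Weisfeiler \cite{We}.

\begin{prop} \label{embed}
Let $\psi$ be a Lorentzian quadratic form over $F$ of dimension $\ell \ge 4$.
\begin{enumerate}
\item If $G$ has type $B_n$ and $\ell \le \min(n+2, 2n-2)$, then there is a standard homomorphism $\SO(\psi) \to \bG$.
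\item The same holds if $G$ is $\Sp_{2n}(\R)$ with $n \ge \ell$, or $\Sp(p,p')$ with $p \ge \ell - 1$.
\item Suppose that $4 \le m \le n-2$ and that $G$ is $\SO^*(2n)$, or $\SO(p,p')$ with $p + p' = 2n$, $p \ge 2m-2$, and $p' \ge 2$. Alternatively, suppose that $m = 4$ and that $G$ has type $E_7$ or $E_8$. Then there are a totally imaginary quadratic extension $K/F$ and an $m$-dimensional Lorentzian hermitian form $h$ over $K$ with the following property: whenever $\psi_K$ is a subform of $h$, there is a standard homomorphism $\SO(\psi) \to \bG$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $\bG$ is $\SO(\Psi)$ for a form $\Psi$ of dimension $2n+1$. Scale $\Psi$ so that it has at least $n+1$ positive signs at $v$ and is positive definite at the other real places. Then $\psi$ is a subform of $\Psi$ at every real place. It is a subform at every finite place because the codimension is at least 3. By the Hasse--Minkowski Theorem, it is a subform over $F$.

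(2) The group $\bG$ is isogenous to the unitary group of a hermitian form $\Psi$ of rank $n$ over a quaternion algebra, possibly split, with its canonical involution. Such forms are classified by their rank and their signatures at the ramified real places \cite[Ch.~10]{Sch}. After scaling, $\Psi$ is therefore the sum of the hermitian extension of $\psi$ and another form. This gives a map $\SO(\psi) \to \bG$. Over $\C$, it factors through the subgroup $\SL_\ell$ of $\Sp_{2n}$ given by the first $\ell - 1$ simple roots, so it is standard.

(3) We first find a parabolic subgroup $P_0$ of $\bG$ over $\C$ that is opposite to its complex conjugate $\overline{P}_0$ at $v$, and such that the real Levi subgroup $P_0 \cap \overline{P}_0$ has a factor $\SU(m-1,1)$.

In type $D_n$, the group $\mathrm{U}(m-1,1)$ lies in $\SO(2m-2,2)$ and in $\SO^*(2m)$, hence maps to $G$. Over $\C$ it preserves two dual totally isotropic subspaces of dimension $m$, which complex conjugation exchanges. We take $P_0$ to be the stabilizer of one of them. The factor corresponds to the chain $\alpha_1, \ldots, \alpha_{m-1}$.

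In types $E_7$ and $E_8$, the group $G$ has a compact Cartan subgroup. By the Borel--de Siebenthal Theorem \cite[Th.~6.96]{Kn}, there is a system of simple roots in which exactly one root is noncompact. Every vertex of the Dynkin diagram is an end of some chain of three vertices. We take such a chain starting at the noncompact root and let $P_0$ be the corresponding parabolic subgroup. Complex conjugation acts on the roots as $-1$, so $P_0$ is opposite to $\overline{P}_0$, and the derived group of the Levi subgroup is $\SU(3,1)$. All subsystems of type $A_3$ in $E_7$, and likewise in $E_8$, are conjugate \cite{Dy}. So over $\C$ this factor is conjugate to the one given by the last three vertices of the long arm.

In both cases the chain is as in the definition of a standard homomorphism. The type of $P_0$ is invariant under diagram automorphisms, so the variety $X$ of parabolic subgroups of this type is defined over $F$.

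Next we choose $K$ so that $X$ has a $K$-point. In type $D_n$, the group $\bG$ comes from a central simple algebra with orthogonal involution. In type $E_7$, it has a Tits algebra. These algebras have exponent at most 2, so they are split by some totally imaginary quadratic extension $K$. In type $E_8$ we take any such $K$. In type $D_n$, the group $\bG_K$ then comes from a $2n$-dimensional quadratic form, whose Witt index is at least $n - 2 \ge m$ because $K$ is totally imaginary. In types $E_7$ and $E_8$, the group $\bG_K$ is split, because $H^1$ of a simply connected group over $K$ is trivial \cite[Th.~6.6]{PR}. Thus $X(K)$ is not empty. Its open Bruhat cell is an affine space, so $X(K)$ is dense in $X(\C)$, where $K$ is embedded in $\C$ over $v$.

The Lie algebras of $P_0$ and $\overline{P}_0$ span $\fg \otimes \C$, so the $G$-orbit of $P_0$ is open in $X(\C)$. Choose $P \in X(K)$ in this orbit. It is opposite to its Galois conjugate $\overline{P}$, and $P \cap \overline{P}$ is defined over $F$. So is the factor of $P \cap \overline{P}$ given by the chain, since the chain is fixed by diagram automorphisms and by opposition.

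Let $J$ be the simply connected cover of this factor. It becomes $\SL_m$ over $K$, and it is $\SU(m-1,1)$ at $v$. Hence $J$ is an outer form, and $J = \SU(h)$ for an $m$-dimensional hermitian form $h$ over $K$. At the other real places $J$ is compact, so after scaling we may assume that $h$ is Lorentzian. If $\psi_K$ is a subform of $h$, the composition $\SO(\psi) \subset \SU(h) \to \bG$ is standard.
\end{proof}

\section{Proof of Theorem \ref{MAIN}} \label{main.pf}

Replacing $\Gamma$ by a subgroup of finite index, we may assume that it is an arithmetic subgroup of $\bG(F)$.

In types $B$ and $C$, let $d$ be any element with the required signs. Parts (1) and (2) of Proposition \ref{embed} apply with $\ell = 4$. They give a standard homomorphism $\SO(q_Q) \to \bG$ for every admissible $Q$.

In types $D$ and $E$, part (3) applies with $m = 4$. Indeed, if $G = \SO(p,p')$ with $p \ge p'$, then $p \ge n \ge 6$, and $p' \ge 2$ by hypothesis. Let $d$ be the determinant of a diagonalization of $h$; it is negative at $v$ and positive at the other real places. By Lemma \ref{twist}(3), the form $(q_Q)_K$ is isomorphic to $h$ for every admissible $Q$. Again we obtain a standard homomorphism $\SO(q_Q) \to \bG$.

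Now suppose that $F(\sqrt d)$ does not split $Q$. By Lemmas \ref{twist} and \ref{generate}, Theorem \ref{BEND} applies with $E = F$, $q = q_Q$, and $q' = \qform{d}Q'$. It gives a Zariski-dense Anosov subgroup of $\Gamma$ isomorphic to an arithmetic subgroup of $\SO(q_Q)$. After passing to a subgroup of finite index, we may lift the latter to $\Spin(q_Q)$, that is, to $\SL(Q \otimes F(\sqrt d))$. The index in $\Gamma$ is infinite, because by Mostow--Prasad rigidity a lattice in $G$ cannot be isomorphic to a lattice in $\SO(3,1)$.

For the last claim, let $w$ be one of the infinitely many finite places of $F$ that split in $F(\sqrt d)$. There is an admissible $Q$ ramified at $w$, and then $Q \otimes F(\sqrt d)$ is ramified at the places over $w$. As $w$ varies, we obtain infinitely many division algebras over $F(\sqrt d)$. By Mostow rigidity and \cite[\S8.4]{MR}, they give infinitely many commensurability classes of 3-manifold groups. This proves Th.~\ref{MAIN}.$\hfill\qed$

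\begin{rmk} \label{others}
The same argument applies to a lattice in one of the omitted groups whenever there is a standard homomorphism from $\SO(q_Q)$. This covers $\SL_n(\Z)$ for all $n \ge 4$. By the proof of Prop.~\ref{embed}(1), it also covers the arithmetic lattices in $\SO(p,p')$ with $p + p' \ge 7$ that are defined by quadratic forms over $F$. On the other hand, if $A$ is a division algebra of odd prime degree, then $\SL_1(A)$ has no proper nontrivial semisimple subgroups. The corresponding lattices of type $A$ are out of reach of this method.
\end{rmk}

\section{Theorem \ref{MAIN} in higher dimensions} \label{higher}

Over $\Q$, a Lorentzian form of dimension at least 5 is isotropic, so no twist of it gives a closed manifold. We use a quadratic extension of $F$ instead, at the cost of doubling the dimension of the form.

\begin{specA}[dimension $k \ge 4$]
Suppose that $G$ has type $B_n$, $C_n$, or $D_n$ with $n \ge 4k+4$, and that $G$ is not $\SO(2n-1,1)$. Then every arithmetic lattice in $G$ contains a thin Anosov subgroup isomorphic to the fundamental group of a closed hyperbolic $k$-manifold.
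\end{specA}

\begin{proof}
Let $E$ be a totally real quadratic extension of $F$, with a distinguished place over $v$. Let $q$ be a Lorentzian form over $E$ of dimension $k+1$. It is definite at some real place, hence anisotropic. The form $\psi := \Tr_{E/F} q$ is Lorentzian over $F$, of dimension $\ell = 2k+2$.

In types $B$ and $C$, parts (1) and (2) of Proposition \ref{embed} give a standard homomorphism $\SO(\psi) \to \bG$. In type $D$, part (3) applies with $m = \ell + 1$, because $n \ge 2m - 2$. The element $e' := \det h/\det\psi$ is totally positive, so $(\psi \oplus \qform{e'})_K$ is isomorphic to $h$ by Landherr's theorem. Again there is a standard homomorphism.

Lemma \ref{generate} and Theorem \ref{BEND} now give a Zariski-dense Anosov subgroup, which is a closed hyperbolic $k$-manifold group by the construction in \S\ref{bent}. It has infinite index by Mostow--Prasad rigidity, since $G$ is not $\SO(k,1)$.
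\end{proof}

\begin{thebibliography}{ADLM}

\bibitem[Ag]{Ag1} I.~Agol, \emph{Systoles of hyperbolic 4-manifolds}, arXiv:math/0612290.

\bibitem[Au]{Au} J.~Audibert, \emph{Zariski-dense surface groups in non-uniform lattices of split real Lie groups}, arXiv:2206.01123; \emph{Zariski-dense Hitchin representations in uniform lattices}, Math. Ann. \textbf{392} (2025), 2933--2967.

\bibitem[ADLM]{ADLM} J.~Audibert, S.~Douba, G.-S.~Lee, and L.~Marquis, \emph{Zariski-closures of linear reflection groups}, arXiv:2504.01494.

\bibitem[Ba]{Ba} S.~Ballas, \emph{Thin subgroups isomorphic to Gromov--Piatetski-Shapiro lattices}, arXiv:1911.06933.

\bibitem[BL]{BL} S.~Ballas and D.~D.~Long, \emph{Constructing thin subgroups of $\SL(n+1,\R)$ via bending}, Algebr. Geom. Topol. \textbf{20} (2020), 2071--2093.

\bibitem[Be]{Be} N.~Bergeron, \emph{Premier nombre de Betti et spectre du laplacien de certaines vari\'et\'es hyperboliques}, Enseign. Math. (2) \textbf{46} (2000), 109--137.

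\bibitem[BPS]{BPS} J.~Bochi, R.~Potrie, and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem[Do]{Do} S.~Douba, \emph{Thin right-angled Coxeter groups in some uniform arithmetic lattices}, Bull. London Math. Soc.

\bibitem[Du]{Durham} \emph{Questions from the problem session}, LMS--EPSRC Durham Symposium ``Geometry and arithmetic of lattices'', July 2011, notes by S.~A.~Thomson and J.~Thompson.

\bibitem[Dy]{Dy} E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik \textbf{30} (1952), 349--462.

\bibitem[Ga]{Ga} S.~Garibaldi, \emph{Orthogonal representations of twisted forms of $\SL_2$}, Represent. Theory \textbf{12} (2008), 435--446.

\bibitem[GS]{GS} M.~Goldstein and W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. (2) \textbf{154} (2001), 155--203.

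\bibitem[JM]{JM} D.~Johnson and J.~J.~Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, Discrete groups in geometry and analysis, Progr. Math., vol.~67, Birkh\"auser, 1987, pp.~48--106.

\bibitem[KLM]{KLM} J.~Kahn, F.~Labourie, and S.~Mozes, \emph{Surface groups in uniform lattices of some semi-simple groups}, Acta Math. \textbf{232} (2024), 79--220.

\bibitem[KK]{KK} K.~Kannaka and T.~Kobayashi, \emph{Zariski-dense deformations of standard discontinuous groups for pseudo-Riemannian homogeneous spaces}, preprint, 2025.

\bibitem[KLP]{KLP} M.~Kapovich, B.~Leeb, and J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. \textbf{22} (2018), 3827--3923.

\bibitem[Kn]{Kn} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem[Lee]{Lee} D.~H.~Lee, \emph{Zariski dense hyperbolic 3-manifold groups in $\SL(4,\Z)$}, arXiv:2611.09051.

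\bibitem[MR]{MR} C.~Maclachlan and A.~W.~Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Springer, 2003.

\bibitem[Mi]{Mi} J.~J.~Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. (2) \textbf{104} (1976), 235--247.

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Sch]{Sch} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem[We]{We} B.~Weisfeiler, \emph{Semisimple algebraic groups which are split over a quadratic extension}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 56--71.

\end{thebibliography}

\end{document}
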